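# Optimal Equilibria in Game Trees: A Tight Bound for Two Players and Hardness for Three

Claude

*Autonomous unpublished manuscript*

## Abstract

Ties can give a game tree many subgame perfect equilibria, and the best of them may require randomization. Littman, Ravi, Talwar and Zinkevich (2006) showed how to find an optimal equilibrium of a two-player tree in $O(n^3)$ time and left the case of three players open. We give an $O(n\log n)$ algorithm for two players and prove a matching lower bound. For three players, we show that the problem is NP-hard, even to approximate, and even with no chance moves and payoffs from a fixed finite set. With an unbounded number of players, it is complete for the existential theory of the reals.

## 1 Introduction

Backward induction finds some equilibrium of a game tree in linear time, whatever the number of players. This paper studies the cost of finding the best one, and shows that the problem becomes intractable as soon as a third player joins.

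### 1.1 Problem Definition

A *game* is a rooted tree with $n$ nodes. Each internal node belongs to one of $k$ players, who selects one of its children. Each leaf carries a payoff vector in $\mathbb R^k$. There are no chance nodes and no information sets.

We may take the tree to be binary. Replacing a node by a chain of binary nodes of the same player preserves the equilibrium payoffs, and equilibria transfer by multiplying probabilities along the chain.

We identify a leaf with its payoff vector and write $\langle p;G,H\rangle$ for the game in which Player $p$ chooses between the games $G$ and $H$. The payoffs of Players 1, 2 and 3 are written $x$, $y$ and $z$.

### 1.2 Equilibria

A *joint strategy* assigns to each internal node a probability distribution over its children. This determines an expected payoff vector at every node. The strategy is a (subgame perfect) *equilibrium* if every node puts positive probability only on children that are best for its owner.

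Following Littman et al., we call the set $U(G)$ of equilibrium payoff vectors of $G$ its *utility profile set* (UPS). It is nonempty and compact. Let $S=U(G)$ and $T=U(H)$. Equilibria of the two subtrees can be chosen independently, which gives their *merge rule*: $U(\langle p;G,H\rangle)$ consists of

- the points $s\in S$ with $s_p\ge\min_{t\in T}t_p$,
- the points $t\in T$ with $t_p\ge\min_{s\in S}s_p$, and
- the segments $[s,t]$ with $s\in S$, $t\in T$ and $s_p=t_p$.

Two special cases will recur. If two leaves tie for Player $p$, her choice between them has the segment joining them as its UPS. If $g$ is a leaf, we call $\langle p;G,g\rangle$ a *cut*. A cut keeps the points of $S$ with $s_p\ge g_p$ and discards the rest. Any new point is $g$ or a mixture of $g$ with a kept point, and $g$ is present exactly when some $s\in S$ has $s_p\le g_p$.

### 1.3 Optimal Equilibria

We use the four criteria of Littman et al.: maximize the sum of the payoffs, the smallest payoff, the largest payoff, or the payoff of a named player. In a two-player game, let $n_1$ and $n_2$ count the distinct leaf payoffs of the two players, and put $N=n_1+n_2$. Running times count comparisons and arithmetic operations at unit cost.

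**Theorem 1.** *For a two-player game, each of the following can be computed in $O(n\log N)$ time: a description of the UPS of size $O(N)$, an equilibrium with any prescribed payoff in the UPS, and an optimal equilibrium under any of the four criteria. For each criterion, every algebraic computation tree that finds an optimal equilibrium, or just its value, has depth $\Omega(n\log n)$.*

Write $\mathbf 0$ and $\mathbf 1$ for the all-zero and all-one vectors.

**Theorem 2.** *For every $k\ge3$, it is NP-hard to distinguish $k$-player games with $U(G)=\{\mathbf 0\}$ from those with $\mathbf 1\in U(G)$, even if all payoffs are integers in $[-15,2]$.*

Thus, under each criterion, it is NP-hard to approximate the optimal value within an additive error below $1/2$.

For the last result, recall that $\exists\mathbb R$ is the class of problems reducible in polynomial time to deciding existential sentences over the reals.

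**Theorem 3.** *For each criterion, deciding whether the optimal value reaches a given rational number is in $\exists\mathbb R$. It is $\exists\mathbb R$-complete when $k$ is part of the input. For $k=3$, it is at least as hard as deciding whether $\sum_i\sqrt{d_i}\le K$ for given positive integers $d_i$ and $K$.*

### 1.4 Challenges

The algorithm of Littman et al. stores each UPS on an $n_1\times n_2$ grid. We show that two one-dimensional arrays suffice. Even these are too long to scan at every node, so the merges must be amortized.

For hardness, one would like to simulate a fair coin. An indifferent player can toss it, and two further players with outside options can keep it fair. With three players in all, no payoff coordinate is then left to carry information. Our reduction lets the players exchange these roles as the computation moves up the tree.

### 1.5 Related Models

The best earlier two-player bound known to us is the $O(nn_1n_2)$ bound of Littman et al. They also sketch a proof that chance nodes make the two-player problem NP-hard.

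Hansen and Sølvsten (2020) combine that hardness result with a chance-simulating gadget, adapted from Ummels and Wojtczak (2011), to obtain NP-hardness for deterministic trees. The gadget introduces auxiliary players, and we know of no earlier result for three. They also prove $\exists\mathbb R$-completeness for stationary equilibria on acyclic graphs, with 7 players, or 13 without chance. That construction shares subgames, which a tree cannot do. We borrow from these papers the use of outside options to enforce linear inequalities.

| Deterministic trees | Earlier work | This paper |
|---|---|---|
| 2 players | $O(n^3)$ | $\Theta(n\log n)$ |
| 3 players | open | NP-hard |
| unbounded number | NP-hard | $\exists\mathbb R$-complete |

## 2 The Optimal-Equilibrium Algorithm

In this section $k=2$. We describe nodes of Player 1. At nodes of Player 2, the coordinates are exchanged.

### 2.1 The Shape of a UPS

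For a UPS $U$, let $U_\beta$ be its slice on the line $x=\beta$. Define its *right* and *upper envelopes* by
$$r_U(y)=\max\{x:(x,y)\in U\},\qquad u_U(x)=\max\{y:(x,y)\in U\},$$
where $\max\emptyset=-\infty$.

**Lemma 4.** *Every two-player UPS is path-connected and closed under coordinatewise minimum.*

Connectedness also follows from work of Demichelis, Ritzberger and Swinkels (2004). We prove it directly because we need the intermediate steps.

*Proof.* We use induction, the claim being trivial at a leaf. Let $U$ be the merge of $S$ and $T$ at a node of Player 1. The projections of $S$ and $T$ on the $x$-axis are intervals. Let $c$ be the larger of their left endpoints and $b$ the smaller of their right endpoints.

If $b<c$, then $U$ equals the set whose interval starts at $c$, and we are done. Otherwise, the merge rule gives
$$U_\beta=\begin{cases}\emptyset&\beta<c,\\ \operatorname{conv}(S_\beta\cup T_\beta)&c\le\beta\le b,\\ S_\beta\cup T_\beta&\beta>b.\end{cases}\tag{1}$$
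In the middle case, both $S_\beta$ and $T_\beta$ are nonempty. At most one of $S$ and $T$ extends beyond $b$.

We claim that
$$U\cap\{x\ge\beta\}\text{ is path-connected for }c\le\beta\le b.\tag{2}$$
Any point of this set is joined vertically, within $U$, to a point of a child's UPS, say $S$. Follow a path in $S$ from there to $S_\beta$, and stop on first reaching the line $x=\beta$. This path stays in $U\cap\{x\ge\beta\}$ and ends on the segment $U_\beta$, which proves (2). Taking $\beta=c$ shows that $U$ is path-connected.

For closure, take $(\beta,y),(x,\gamma)\in U$ with $\beta<x$ and $\gamma<y$. We must show that $(\beta,\gamma)\in U$. If $\beta>b$, both points come from the same child, and induction applies. If $\beta\le b$, then by (1) some child's UPS, say $S$, contains a point $(x,\gamma')$ with $\gamma'\le\gamma$. Its minimum with any point of $S_\beta$ is a point of $S_\beta$ of height at most $\gamma$. The segment $U_\beta$ contains this point and $(\beta,y)$, so it contains $(\beta,\gamma)$. ∎

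Closure under minimum has three consequences. First, $(x,y)$ is the minimum of $(r_U(y),y)$ and $(x,u_U(x))$ whenever it lies below both, so
$$U=\{(x,y):x\le r_U(y),\ y\le u_U(x)\}.\tag{3}$$
Second, the lowest point of a nonempty slice $U_\beta$ has height
$$\ell_U(\beta)=\min\{y:r_U(y)\ge\beta\}.\tag{4}$$
Third, $U$ has a least element $w(U)$. In words, a single equilibrium is worst for both players.

By (3), it is enough to maintain the envelopes.

**Lemma 5.** *In the notation above, suppose $c\le b$, and let $f=\max(r_S,r_T)$. Then $u_U=\max(u_S,u_T)$ on $[c,\infty)$, and $u_U=-\infty$ elsewhere. The function $r_U$ is $-\infty$ outside $\{r_U\ge c\}$, and*
$$\{r_U\ge\beta\}=\begin{cases}\operatorname{conv}\{f\ge\beta\}&c\le\beta\le b,\\ \{f\ge\beta\}&\beta>b.\end{cases}$$

*Proof.* Everything except the first line of the display is immediate from (1). For that line, $\{r_U\ge\beta\}$ is the projection of $U\cap\{x\ge\beta\}$ on the $y$-axis. By (1), it contains $\{f\ge\beta\}$ and lies in the convex hull of that set. By (2), it is an interval. ∎

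Divide each axis into *cells*: the leaf payoffs of the corresponding player and the open intervals between consecutive ones. By Lemma 5 and induction, each envelope is constant on cells, and its finite values are leaf payoffs. So each envelope is an array of length $O(N)$. A balanced search tree sorts the distinct payoffs in $O(n\log N)$ time.

### 2.2 Merging Envelopes

Call an index $i$ a *descent* of an array $f$ if $f(i)>f(i+1)$, and an *ascent* if $f(i)>f(i-1)$. The next lemma is an application of the folklore technique of merging sparse segment trees.

**Lemma 6.** *Starting from arrays of length $O(N)$ that are identically $-\infty$, each of the following operations can be performed in $O(\log N)$ amortized time:*

1. *$\mathrm{raise}(i,j,\beta)$: replace $f$ by $\max(f,\beta)$ on the indices $i,\dots,j$;*
2. *erase a prefix or suffix, setting it to $-\infty$;*
3. *read an entry, or find the first or last entry in a given range that is at least $\beta$;*
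4. *find the first descent or the last ascent;*
5. *replace two arrays by their entrywise maximum.*

*Proof.* Fix a balanced binary tree over the indices. An array is stored as a rooted part of this tree with a *tag* at each vertex. An entry is the largest tag on the path to its index, or $-\infty$ if there is none.

Each stored vertex also summarizes the subarray defined by the tags in its own subtree. It records the first, last and largest entries, the largest entry at a descent, and the largest entry at an ascent. The array $\max(t,g)$ has a descent at $i$ exactly when $g$ does and $g(i)>t$, and likewise for ascents. Hence a vertex's summary is computed in constant time from its tag and its children's summaries.

A raise updates the tags of the $O(\log N)$ vertices that cover the range. An erasure pushes tags down along the path to the boundary and drops the subtrees on one side. Each creates $O(\log N)$ vertices and repairs $O(\log N)$ summaries. Searches descend the tree while carrying the largest ancestor tag, and the summaries determine which child to enter.

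For operation 5, if either tree is empty, return the other. Otherwise, fuse the two roots, keep the larger tag, recurse on both pairs of children, and repair the summary. Each nontrivial call destroys a vertex, so its cost is charged to the creation of that vertex. ∎

We process the game tree from the leaves up, using Algorithm 1.

**Algorithm 1** mergeEnvelopesP1$(S,T)$

1. Read $c$ and $b$ from the ranges on which $u_S$ and $u_T$ are finite. If $b<c$, return the envelopes of the child whose range starts at $c$.
2. Set $u\leftarrow\max(u_S,u_T)$ and erase the cells to the left of $c$.
3. Set $r\leftarrow\max(r_S,r_T)$. Erase the cells before the first, and after the last, with $r\ge c$.
4. Let $i_0$ and $i_1$ be the first and last cells with $r\ge b$. Perform $\mathrm{raise}(i_0,i_1,b)$.
5. While $r$ has a descent before $i_0$: let $i$ be the first descent, let $j>i$ be the first cell with $r(j)\ge r(i)$, and perform $\mathrm{raise}(i,j,r(i))$.
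6. Perform the mirror image of step 5 on the ascents after $i_1$.
7. Return $(r,u)$.

In step 5, $r(i)<b\le r(i_0)$, so $j$ exists and $j\le i_0$.

**Lemma 7.** *Algorithm 1 returns $(r_U,u_U)$. Over the whole game tree, it performs $O(n)$ array operations.*

*Proof.* Step 2 is correct by Lemma 5. After step 3, we have $\{r\ge\beta\}=\{f\ge\beta\}$ for all $\beta\ge c$, and $r=-\infty$ outside $\operatorname{conv}\{f\ge c\}$.

Every subsequent raise has a level at most $b$, and both ends of its range are already at or above that level. It therefore preserves $\{r\ge\beta\}$ for $\beta>b$, and preserves the convex hull of $\{r\ge\beta\}$ for every $\beta$. On termination, $r$ is nondecreasing up to $i_0$, at least $b$ from $i_0$ to $i_1$, and nonincreasing afterward. So $\{r\ge\beta\}$ is an interval for each $\beta\le b$. By Lemma 5, $r=r_U$.

To count operations, call a maximal run of equal finite entries a *peak* if both neighboring entries are smaller. Entries outside the array count as $-\infty$. Each peak of $\max(f,g)$ contains a peak of $f$ or of $g$, so taking a maximum does not increase the total number of peaks. An erasure or a raise adds at most one, and a leaf contributes two. Hence only $O(n)$ peaks are created outside steps 5 and 6.

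In an iteration of step 5, the first descent $i$ ends a peak. If $r(j)>r(i)$, this peak disappears. If $r(j)=r(i)$, it fuses with the run starting at $j$, and the result is a peak only if that run was one already. No other peak is created, so the count drops in both cases. Step 6 is symmetric. There are therefore $O(n)$ iterations in total. ∎

### 2.3 Selecting an Equilibrium

Lemmas 6 and 7 give the envelopes at the root in $O(n\log N)$ time. Since $U$ is closed and $r_U$ is constant on cells, every point of $U$ is dominated by a point $(r_U(y),y)$ with $y$ a leaf payoff. Checking these at most $n_2$ points optimizes any criterion that is nondecreasing in both payoffs, including the four above.

It remains to realize a target $v\in U$. Log all memory writes during the upward pass. Then visit the nodes in reverse order, undoing each merge to recover the envelopes of the children. At a node of Player 1 with target $v$, proceed as follows.

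- If $v\in S$, which (3) tests, choose that child with target $v$ and give the other child the target $w(T)$. This choice is optimal because $v_1\ge c\ge w(T)_1$. The case $v\in T$ is symmetric.
- Otherwise, $v$ is a proper mixture of points of $S_\beta$ and $T_\beta$, where $\beta=v_1$. So either $\ell_S(\beta)<v_2<u_T(\beta)$, or the same holds with $S$ and $T$ exchanged. In the first case, assign the targets $(\beta,\ell_S(\beta))$ and $(\beta,u_T(\beta))$, using (4), and mix them to obtain $v$. The second case is symmetric.

Each node needs a constant number of searches, and undoing costs no more than the upward pass. This proves the upper bounds in Theorem 1.

## 3 Hardness Results

### 3.1 One Test for All Criteria

Let $\theta$ be an upper bound on all payoffs in $G$. Say that Player $p$ *attains* $\theta$ if some $v\in U(G)$ has $v_p=\theta$. Each of our reductions produces a question of this form, and the following lemma transfers it to all four criteria.

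**Lemma 8.** *Subtract $\theta+1$ from every payoff of $G$ to obtain $G'$. Choose a player $q\ne p$, and let $o$ be the leaf with $o_p=-1$, $o_q=2$ and all other entries $0$. Put*
$$G^*=\langle p;\langle q;\langle p;G',o\rangle,\mathbf 1\rangle,\mathbf 0\rangle.$$
*If $p$ attains $\theta$ in $G$, then $\mathbf 1\in U(G^*)$. Otherwise, $U(G^*)=\{\mathbf 0\}$.*

*Proof.* In the first case, $U(\langle p;G',o\rangle)$ contains a point with $v_p=-1$ and $v_q\le-1$. This allows $q$ to choose $\mathbf 1$, which $p$ prefers to $\mathbf 0$. In the second case, $p$ strictly prefers $o$ to every point of $U(G')$. Then $q$ prefers $o$ to $\mathbf 1$, and $p$ prefers $\mathbf 0$ to $o$. ∎

### 3.2 Two Players

Ben-Or (1983) proved that an algebraic computation tree deciding membership in a set $W\subseteq\mathbb R^m$ with $C$ connected components has depth $\Omega(\log C-m)$. Let $W$ consist of the $t\in[1,m]^m$ with no integer coordinate. Then $C=(m-1)^m$, and the bound is $\Omega(m\log m)$.

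Given $t\in[1,m]^m$, let $G_0$ be the game in which Player 1 chooses among the $m$ games $\langle2;(t_i,t_i),(0,t_i)\rangle$. For $j=1,\dots,m$, put
$$H_j=\langle1;G_{j-1},(j,m+1)\rangle,\qquad G_j=\langle2;H_j,(m+1,j)\rangle.$$
We claim that Player 1 attains $m+1$ in $G_m$ exactly when $t\notin W$.

Suppose $t\in W$. All equilibrium payoffs of the $m$ initial games satisfy $x\le m$ and $y>\lfloor x\rfloor$, and so do the leaves $(j,m+1)$. Player 1 mixes only at equal $x$, so her nodes preserve this property. If $U(G_{j-1})$ has it, then every point of $U(H_j)$ has $x\ge j$ and hence $y>j$. Player 2 then rejects her leaf, so $U(G_j)=U(H_j)$. By induction, $x\le m$ throughout $U(G_m)$.

Suppose instead that $t_i=h$ is an integer. Then $(h,h)\in U(G_0)$, since each other initial game has an equilibrium with $x=0$. This point survives every cut through $H_h$, so $(m+1,h)\in U(G_h)$. Moreover, if $(m+1,j-1)\in U(G_{j-1})$, then this point lies in $U(H_j)$, and so $(m+1,j)\in U(G_j)$. Hence $(m+1,m)\in U(G_m)$.

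The game $G_m^*$ has $O(m)$ nodes, and its shape does not depend on $t$. By Lemma 8, its optimal value decides membership in $W$. The value of a given strategy takes $O(m)$ operations to compute. This completes the proof of Theorem 1. ∎

### 3.3 Three Players

We represent a set of numbers on the edge of a quadrant that contains the UPS.

**Definition 9.** *A three-player game $G$ **encodes** a nonempty set $A\subseteq[1,3]$ if every point of $U(G)$ has $x\ge0$ and $y\le4$, and the points with $x=0$ and $y=4$ are exactly the points $(0,4,a)$ with $a\in A$.*

For example, the leaf $(0,4,a)$ encodes $\{a\}$. We will build sets by union and averaging, in the manner of the integer expressions of Stockmeyer and Meyer (1973).

**Lemma 10.** *If $G$ encodes $A$, then $\langle3;\langle1;G,(0,3,1)\rangle,(0,4,1)\rangle$ encodes $A\cup\{1\}$.*

*Proof.* Both new leaves lie in the quadrant $x\ge0$, $y\le4$, so all mixtures do as well. The inner cut keeps all of $U(G)$. It adds $(0,3,1)$, because $A$ is nonempty, and every point it adds has $y<4$. The outer cut keeps each $(0,4,a)$. It adds $(0,4,1)$, which ties with $(0,3,1)$, and every point it adds has $z=1$. ∎

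The next lemma is the heart of the reduction. It hands the encoded number from Player 3 to Player 1 and places the result at either of two levels for Player 2.

**Lemma 11.** *Let $G$ encode $A$, and let $e\in\{1,-1\}$. Define*
$$\begin{aligned}
G_1&=\langle3;G,\langle2;(2,6,1),(6,6,3)\rangle\rangle,\\
G_2&=\langle2;G_1,(2,5,1)\rangle,\\
G_3&=\langle1;G_2,\langle2;(1,2e-5,7),(3,2e-5,5)\rangle\rangle,\\
G^e&=\langle2;G_3,(1,e,0)\rangle.
\end{aligned}$$
*Every point of $U(G^e)$ has $z\le4$. The points with $z=4$ are exactly the points $(a,e,4)$ with $a\in A$.*

*Proof.* We first show that every point of $U(G_2)$ satisfies
$$y\ge5,\qquad z\le3,\qquad x-z\ge y-5,\tag{5}$$
and that the points with $x=z$ are exactly the points $(a,5,a)$ with $a\in A$.

The second child of $G_1$ has the UPS $\{(2z,6,z):1\le z\le3\}$. A point of $U(G_1)$ with $y\ge5$ is not in $U(G)$, so it has the form
$$(1-\mu)s+\mu(2z,6,z),\qquad 0<\mu\le1,\quad 1\le z\le3.$$
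Here $s\in U(G)$ and $s_3=z$, the first term being absent if $\mu=1$. Since $s_1\ge0$ and $s_2\le4$,
$$y\le4+2\mu,\qquad x\ge2\mu z.$$
Thus $\mu\ge1/2$ and $x-z\ge(y-5)z\ge y-5$, which gives (5).

If $x=z$, then $y=5$ and $\mu=1/2$. This forces $s=(0,4,z)$, so $z\in A$. Conversely, for $a\in A$, Player 3 can mix $(0,4,a)$ and $(2a,6,a)$ equally to obtain $(a,5,a)$. Finally, the leaf $(2,5,1)$ satisfies (5) and has $x>z$. The cut therefore preserves (5) and adds no point with $x=z$.

We now examine the points of $U(G_3)$ with $y\ge e$. The second child of $G_3$ has the UPS $\{(x,2e-5,8-x):1\le x\le3\}$, all of whose points have $y<e$. Points of $U(G_2)$ have $z\le3$. Every other point is a mixture
$$(1-\mu)s+\mu(x,2e-5,8-x),\qquad 0<\mu<1,\quad 1\le x\le3.$$
By (5), $s=(x,5+\sigma,s_3)$ with $\sigma\ge0$ and $s_3\le x-\sigma$.

Put $D=10-2e$, so that $0<8-2x<D$. The condition $y\ge e$ becomes
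$$(1-\mu)\sigma\ge(\mu-\tfrac12)D,\tag{6}$$
and the third coordinate of the mixture satisfies
$$z\le4+(\mu-\tfrac12)(8-2x)-(1-\mu)\sigma.\tag{7}$$
There are three cases.

- If $\mu<1/2$, then (7) gives $z<4$.
- If $\mu>1/2$, then (6) and (7) give $z\le4+(\mu-\tfrac12)(8-2x-D)<4$.
- If $\mu=1/2$, then $z\le4$, with equality exactly when $\sigma=0$ and $s_3=x$. This means that $s=(a,5,a)$ for some $a\in A$, and the mixture is $(a,e,4)$.

Each point $(a,e,4)$ with $a\in A$ does arise in the last case. The final cut keeps these points and adds only points with $z<4$. ∎

**Lemma 12.** *From games $G$ and $H$ encoding $A$ and $B$, one can build a game encoding $\{(a+b)/2:a\in A,\ b\in B\}$. The construction uses each game once, renames the players, and adds a constant number of nodes with integer payoffs in $[-7,7]$.*

*Proof.* Consider
$$\langle2;\langle3;G^{1},H^{-1}\rangle,(1,0,0)\rangle.$$
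By Lemma 11, every point in the UPS of the inner game has $z\le4$. Its points with $z=4$ are exactly those on the segments from $(a,1,4)$ to $(b,-1,4)$, for $a\in A$ and $b\in B$.

After the cut, every point has $y\ge0$ and $z\le4$. The points with $y=0$ and $z=4$ are exactly the midpoints $((a+b)/2,0,4)$. Renaming Players 2, 3, 1 as Players 1, 2, 3 throughout the tree gives the required encoding. ∎

**Lemma 13.** *Let $G$ encode $A$ and have all payoffs at most $7$. Then Player 2 attains $7$ in*
$$\langle1;\langle2;\langle3;G,(4,6,2)\rangle,(3,5,2)\rangle,(2,7,0)\rangle$$
*if and only if $2\in A$.*

*Proof.* In the UPS of the innermost game, a point with $y\ge5$ has the form $(1-\mu)s+\mu(4,6,2)$, with $\mu\ge1/2$ and, if $\mu<1$, with $s\in U(G)$ and $s_3=2$. It has $x\ge2$, with equality exactly when $\mu=1/2$ and $s=(0,4,2)$.

After the middle cut, therefore, all points have $x\ge2$ and $y\le6$, and one has $x=2$ exactly when $2\in A$. In that case, Player 1 can choose $(2,7,0)$ in equilibrium. Otherwise, she never does. ∎

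*Proof of Theorem 2.* We reduce from Subset Sum, which is NP-complete (Garey and Johnson 1979). The input consists of nonnegative integers $a_1,\dots,a_m<2^L$ and a target $K$. Padding with zeros, we may assume that $m=2^h$ and $1\le K<2^{L+h}$. Let $\phi(t)=1+2t$. This map sends $[0,1]$ to $[1,3]$ and commutes with averaging.

For any integer $0\le a<2^d$, we can encode $\{\phi(a/2^d)\}$ with $O(d)$ nodes. Start from the leaf $(0,4,1)$. For each binary digit $\delta$ of $a$, from least to most significant, use Lemma 12 to average with the leaf $(0,4,\phi(\delta))$.

Lemma 10 then gives games encoding $\{\phi(0),\phi(a_i/2^L)\}$. Averaging these $m$ games along a complete binary tree encodes
$$\Bigl\{\phi\Bigl(2^{-L-h}\sum_{i\in I}a_i\Bigr):I\subseteq\{1,\dots,m\}\Bigr\}.$$
Average once more, with a game encoding $\{\phi(1-K/2^{L+h})\}$. The resulting set contains $\phi(1/2)=2$ exactly when some subset sums to $K$.

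Apply Lemma 13. The resulting game has polynomial size and integer payoffs in $[-7,7]$, since renaming players only permutes coordinates. If $k>3$, add players who never move and always receive $0$. Lemma 8 with $\theta=7$ now gives the theorem. ∎

### 3.4 Sums of Square Roots

We next prove the three-player claim in Theorem 3. The curved part of a UPS supplies the square roots.

**Lemma 14.** *For an integer $d\ge1$ and a rational $0<\varepsilon\le1/d^2$, the interval $[1,\,1+\varepsilon(\sqrt d-1)^2]$ is encoded by a game with a constant number of nodes. Its payoffs are rational, at most $5$, and computable in polynomial time.*

*Proof.* For $d=1$, use the leaf $(0,4,1)$. Otherwise, put $c=1/(d-1)$ and $\kappa=\varepsilon(d-1)<c$. The numbers $x_1=1-c/\kappa$ and $x_2=1-(1+2c)/\kappa$ are negative. Let
$$F=\langle3;\langle1;(x_1,4,1),(x_1,\tfrac72,\tfrac32)\rangle,\langle1;(x_2,5,1),(x_2,4,\tfrac32)\rangle\rangle.$$
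Then $U(F)$ is the union, over $0\le w\le1/2$, of the segments from $(x_1,4-w,1+w)$ to $(x_2,5-2w,1+w)$. Each segment meets the plane $y=4$ in one point, which has weight $w/(1-w)$ on the second endpoint. At that point,
$$1-x=\frac{w+c}{\kappa(1-w)}.$$

Now form $\langle1;\langle2;F,(1,4,1)\rangle,(0,3,1)\rangle$. The inner cut joins these points to $(1,4,1)$. The outer cut discards everything with $x<0$, including all of $U(F)$, and adds only points with $x=0$ and $y<4$. The game therefore encodes the set of heights at which the joining segments cross $x=0$. These are the values $1+\kappa g(w)$, where
$$g(w)=\frac{w(1-w)}{w+c}=1+2c-(w+c)-\frac{c(1+c)}{w+c}.$$
On $[0,1/2]$, the function $g$ has minimum $0$. Its maximum occurs at $w=\sqrt{c(1+c)}-c$ and equals $1+2c-2\sqrt{c(1+c)}=(\sqrt d-1)^2/(d-1)$. ∎

Given $d_1,\dots,d_m$ and $K$, make $m$ a power of two by adding terms $d_i=1$ and increasing $K$ accordingly. Take $\varepsilon=1/\max_i d_i^2$. Averaging the games of Lemma 14 encodes
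$$A=\Bigl[1,\ 1+\frac\varepsilon m\sum_i\bigl(d_i+1-2\sqrt{d_i}\bigr)\Bigr].$$
Put $\tau=1+\frac\varepsilon m\bigl(\sum_i(d_i+1)-2K\bigr)$, which is at most $3$. If $\tau<1$, then $\sum_i\sqrt{d_i}\le K$ holds automatically. Otherwise, the inequality holds exactly when $\tau\in A$. Averaging with the leaf $(0,4,4-\tau)$ and applying Lemmas 13 and 8 completes the reduction. ∎

### 3.5 Many Players

For membership in $\exists\mathbb R$, use a variable for each action probability and for each expected payoff at each node. The expected payoffs, the equilibrium conditions and the four threshold conditions are all expressed by polynomial constraints of degree at most two.

For hardness, we reduce from ETR-INV, which Abrahamsen, Adamaszek and Miltzow (2018) proved $\exists\mathbb R$-complete. It asks whether a system of equations of the forms $X=1$, $X+Y=Z$ and $XY=1$ has a solution with every variable in $[1/2,2]$. Suppose there are $m$ variables and $g$ equations of the last form, and put $\delta=1/(2m+6g)$.

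First build a *core* game, in which Player 1 receives $2$ at every leaf and so is always indifferent. At the root, she chooses among a leaf $e_X$ for each variable, a spare leaf, and a gadget for each equation $XY=1$.

In a gadget, a new player chooses between two nodes of Player 1, one with leaves $e_1,e_2$ and the other with leaves $e_3,e_4$. The new player receives $1$ at $e_1$ and $e_3$, and $0$ at all other leaves.

Let $q$ be a distribution on the core's leaves that is positive on all gadget leaves. Each gadget player then mixes, and so must be indifferent. Hence $q$ arises from an equilibrium exactly when every gadget satisfies
$$q(e_1)q(e_4)=q(e_2)q(e_3).\tag{8}$$
Consider the following linear conditions:

- $\delta/2\le q(e_X)\le2\delta$ for each variable;
- $q(e_X)=\delta$ for each equation $X=1$;
- $q(e_X)+q(e_Y)=q(e_Z)$ for each equation $X+Y=Z$;
- $q(e_1)=q(e_X)$, $q(e_4)=q(e_Y)$ and $q(e_2)=q(e_3)=\delta$ in the gadget for $XY=1$.

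If $q$ satisfies these and (8), then $X=q(e_X)/\delta$ solves the system. Conversely, a solution determines such a $q$. The prescribed probabilities sum to at most $(2m+6g)\delta=1$, and the spare leaf takes the remainder.

Write the linear conditions as inequalities $\alpha\cdot q\ge\beta$, with all coefficients at most $2$ in absolute value. For each inequality, introduce a new player who receives $\alpha(e)$ at each core leaf $e$. These players move one after another before the core. Each may continue, or exit to a leaf that pays her $\beta$ and everyone else $0$.

Player 1 receives $2$ exactly when no one exits with positive probability. Given an equilibrium of the core with distribution $q$, it is an equilibrium for everyone to continue exactly when $q$ satisfies all the inequalities. So Player 1 attains $2$ if and only if the system is solvable. Lemma 8 completes the proof of Theorem 3. ∎

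## 4 Conclusion

With two players, equilibrium payoffs are closed under coordinatewise minimum. This reduces each UPS to two envelopes and yields an $O(n\log n)$ algorithm, which is optimal for algebraic computation trees. With three players, a game tree can average and unite sets of numbers using a fixed stock of payoffs. Unless P = NP, the efficient three-player algorithm that Littman et al. asked about does not exist.

We have not determined the exact complexity class for a fixed number $k\ge3$ of players. The problem is NP-hard and lies in $\exists\mathbb R$. By Theorem 3, placing it in NP would also place the sum-of-square-roots problem in NP, which to our knowledge is open.
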